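# Height Functions on Symmetric Embeddings and Fixed Points of Reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that every Morse height function on a symmetric embedding of a compact symmetric space is perfect over $\mathbf Z_2$. One differentiation shows that the reflection at a critical point fixes all the critical points. A classical count with chains mod 2 then bounds their number by the sum of the Betti numbers. The function is not perturbed, and the proof uses neither gradient lines nor Lie theory.

## Introduction.

A Morse function on a closed manifold $M$ has at least $b_j(M)=\dim H_j(M,\mathbf Z_2)$ critical points of index $j$. It is called *perfect* if equality holds for every $j$, and then no Morse function on $M$ has fewer critical points. To prove that a given function is perfect one has to find enough homology, and this is usually the hard part.

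Dynnikov and Veselov [DV] call an embedding of $M$ in a Euclidean space *symmetric* if $M$ is preserved by the reflections in all of its normal spaces. The classical groups and the Grassmannians have such embeddings. Theorem 1.2 of [DV] states that **every Morse height function on a symmetric embedding is perfect**. This is the theorem we prove.

Several proofs are known. By Ferus's classification [F1], the embeddings in question are the standard embeddings of symmetric $R$-spaces. For these the theorem follows from the cycles constructed by Bott and Samelson [BS]; see also [TK].

The proof in [DV] avoids the classification. The function is first varied so that its critical values are distinct and its stable and unstable manifolds are transversal. The reflections then pair off the gradient lines, and the differential of the Morse complex vanishes mod 2. The variation is the delicate step. It has to stay among height functions, or the symmetry is lost, and in the presence of symmetry transversality is not a generic property (see [BL]).

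Our starting point is the identity
$$h(S_py)=h(y)-2\,(\operatorname{grad}h(p),\,y-p),$$
where $h$ is a height function and $S_p$ is the reflection at $p$. Differentiating it in $p$ shows that the reflections at the critical points fix every critical point. What remains is a count of fixed points. We need no variation of $h$, no transversality, no Morse complex, no construction of cycles and no classification. Beyond basic homology theory, only two general facts are quoted: the Morse inequalities and the existence of an invariant triangulation for a finite group action.

The count of fixed points is not new, although we prove it in full. It is the inequality of Smith and Floyd [Fl]. Frankel [Fr] and Duistermaat [Du] used this inequality to prove perfectness, and Amann [A] applied it to antipodal sets in the way we do below. That the critical points form an antipodal set is also known, from the Lie theory of $R$-spaces [T, TT], and it is obtained in [DV] when the critical values are distinct. Our contribution is the direct derivation of this fact from the identity above, and the short self-contained proof that results.

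Ferus [F2] also published a brief direct proof of the theorem. We have not been able to consult that note, and we believe that it too may rest on Floyd's inequality. We therefore claim no priority for the fixed point strategy, and our comparison with earlier proofs does not extend to [F2].

The first two sections contain the proof. The third is independent of them. It recovers the other half of the result of [DV], the explicit gradient flow in the classical cases.

## 1. Critical points of a height function and reflections.

Let $M$ be a compact smooth submanifold without boundary in a Euclidean space $E$. It need not be connected. For $p\in M$ let $P_p$ be the orthogonal projection of $E$ onto $T_pM$. The reflection in the normal space at $p$ is
$$S_py=y-2P_p(y-p).$$
We assume that the embedding is *symmetric*: $S_p(M)=M$ for all $p\in M$.

Two properties follow from the definition. First, $p$ is an isolated fixed point of $S_p$ on $M$, because $dS_p=-I$ on $T_pM$. Second, an isometry $g$ of $E$ preserving $M$ carries normal spaces to normal spaces, so
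$$gS_pg^{-1}=S_{gp}.\tag{1.1}$$

A *height function* is a function $h(y)=(a,y)$ on $M$, where $a\in E$. Its gradient is $\operatorname{grad}h(p)=P_pa$.

**Example.** Let $G$ be $O(n)$, $U(n)$ or $Sp(n)$, in the space of real, complex or quaternionic matrices with the product $(X,Y)=\operatorname{Re}\operatorname{Tr}X^*Y$. The tangent and normal spaces at $X$ consist of the matrices $XW$ with $W^*=-W$ and $W^*=W$ respectively. Hence $S_XY=XY^*X$, and the embedding is symmetric. If $a$ is diagonal with distinct positive entries, the critical points of $h$ are the matrices $\operatorname{diag}(\pm1,\dots,\pm1)$. Any two of them satisfy $S_XY=Y$.

The last observation holds in general.

**Proposition 1.1.** *Let $x$ and $y$ be critical points of a height function $h$, with $x$ nondegenerate. Then $S_xy=y$.*

**Proof.** Since $P_p$ is self-adjoint, for all $p,z\in M$ we have
$$h(S_pz)=h(z)-2\,(\operatorname{grad}h(p),\,z-p).\tag{1.2}$$
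Taking $p=x$ shows that the diffeomorphism $S_x$ of $M$ preserves $h$. So $S_xy$ is a critical point.

Now put $z=y$ and differentiate (1.2) with respect to $p$, at $p=x$, in a direction $v\in T_xM$. The map $p\mapsto S_py$ takes values in $M$ and sends $x$ to a critical point, so the left side gives zero. Since $\operatorname{grad}h(x)=0$, we obtain
$$0=(Hv,\,y-x),$$
where $Hv$ is the derivative of $\operatorname{grad}h$ along $v$.

The derivative of a tangent vector field at one of its zeros is tangent, and here it is the Hessian operator $H\colon T_xM\to T_xM$. This operator is onto because $x$ is nondegenerate. Thus $y-x$ is orthogonal to $T_xM$, which means that $S_xy=y$. ▷

Following Chen and Nagano [CN], call a subset of $M$ *antipodal* if $S_xy=y$ for all of its points $x,y$. We have shown that the critical set of a Morse height function is antipodal.

## 2. Fixed points and the Morse inequalities.

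All chains have coefficients in $\mathbf Z_2$. For a space or a chain complex, $b(\cdot)$ denotes the total dimension of its homology. We use the following two results.

1) *Morse inequalities* [M, §5]. If a Morse function on a closed manifold $M$ has $m_j$ critical points of index $j$, then $m_j\ge b_j(M)$.

2) *Invariant triangulation* [I]. A closed manifold with a smooth action of a finite group has a finite triangulation on which the group acts simplicially.

After one barycentric subdivision the action in 2) has a further property: a group element that maps a simplex to itself fixes it pointwise. Indeed, the vertices of the simplex are then barycentres of faces of different dimensions, so they cannot be permuted.

**Lemma 2.1** (Smith, Floyd [Fl]). *Let $\sigma$ be a simplicial involution of a finite complex $K$ which fixes pointwise every simplex that it maps to itself. Let $F$ be the fixed subcomplex. Then $b(F)\le b(K)$.*

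**Proof.** Let $C$ be the simplicial chain complex of $K$, and consider the chain map $\rho=1+\sigma$. The simplices not in $F$ fall into pairs $\{\Delta,\sigma\Delta\}$. Hence
$$\ker\rho=C(F)\oplus\rho C,$$
and both summands are subcomplexes. The homology sequence of
$$0\to\ker\rho\to C\to\rho C\to0$$
gives $b(\ker\rho)\le b(C)+b(\rho C)$. This reads
$$b(F)+b(\rho C)\le b(K)+b(\rho C),$$
and the finite number $b(\rho C)$ cancels. ▷

**Proposition 2.1** (cf. [A]). *If $\{x_1,\dots,x_N\}\subset M$ is an antipodal set of $N$ points, then $N\le b(M)$.*

**Proof.** Write $S_i=S_{x_i}$. By (1.1), $S_iS_jS_i^{-1}=S_{S_ix_j}=S_j$. So these involutions commute and generate a finite group. Triangulate $M$ invariantly, subdivide barycentrically, and put
$$M_0=M,\qquad M_i=\{z\in M_{i-1}:\ S_iz=z\}.$$
Each $M_i$ is a subcomplex, and by commutativity it is preserved by all the $S_j$. Lemma 2.1 gives
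$$b(M)\ge b(M_1)\ge\dots\ge b(M_N).$$
Every $x_i$ belongs to $M_N$. It is an isolated point of $M_N$, since it is already isolated among the fixed points of $S_i$. Therefore $b(M_N)\ge N$. ▷

**Theorem 2.1.** *Let $M\subset E$ be a symmetric embedding of a compact manifold, and let $h$ be a Morse height function on $M$. For every $j$, the function $h$ has exactly $b_j(M)$ critical points of index $j$. In particular, it has the least number of critical points among all Morse functions on $M$.*

**Proof.** The critical set of $h$ is finite, and it is antipodal by Proposition 1.1. Proposition 2.1 gives $\sum m_j\le\sum b_j(M)$. Together with $m_j\ge b_j(M)$, this forces $m_j=b_j(M)$ for all $j$. The last assertion is the Morse inequality for any other Morse function. ▷

Almost every height function is a Morse function, by Sard's theorem. So the same argument gives Takeuchi's theorem on the 2-number.

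**Corollary 2.1** ([T]). *The largest cardinality of an antipodal subset of $M$ is $b(M)$. It is attained by the critical set of every Morse height function.*

**Remark 1.** Compactness, which is tacit in [DV], is necessary: a nonconstant linear function on a line has no critical points. The coefficients also matter. On the Grassmannian $\mathbf RP^2$ a Morse height function has three critical points, while the rational homology is that of a point.

**Remark 2.** Identity (1.2) also holds for $h(z)=|z-q|^2$, where $q\in E$. Indeed,
$$|S_pz-q|^2=|z-q|^2-4\,(P_p(p-q),\,z-p),\qquad \operatorname{grad}h(p)=2P_p(p-q).$$
Nothing else about $h$ was used, so Morse distance functions are perfect as well.

## 3. Gradient flows in the classical cases.

Let $G$ be one of the groups in the Example, and let $h(X)=(B,X)$ for an arbitrary matrix $B$. The tangential part of $B$ at $X$ is $\frac12(B-S_XB)$. After doubling the speed, the gradient flow is therefore
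$$\dot X=B-XB^*X.\tag{3.1}$$
This is a matrix Riccati equation, and the usual linearization of such equations solves it.

**Proposition 3.1.** *The solution of (3.1) with $X(0)=X_0\in G$ is $X=UV^{-1}$, where*
$$\begin{pmatrix}U\\ V\end{pmatrix}=\exp\left(t\begin{pmatrix}0&B\\ B^*&0\end{pmatrix}\right)\begin{pmatrix}X_0\\ I\end{pmatrix}.$$

**Proof.** We have $\dot U=BV$ and $\dot V=B^*U$. Hence $U^*U-V^*V$ is constant, and it vanishes at $t=0$. So $V\xi=0$ implies $U\xi=0$, and then $\xi=0$ because the exponential is invertible. Thus $V$ is invertible, $X^*X=I$, and
$$\dot X=\dot UV^{-1}-UV^{-1}\dot VV^{-1}=B-XB^*X.\qquad ▷$$

For $B=B^*$ this is the formula of [DV]:
$$X(t)=(\sinh Bt+\cosh Bt\cdot X_0)(\cosh Bt+\sinh Bt\cdot X_0)^{-1}.$$

Each of the other spaces listed in [DV] is a union of components of $G\cap E_\tau$. Here $E_\tau$ is the fixed subspace of a linear isometric involution $\tau$ preserving $G$:

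| space | $G$ | $\tau Y$ |
|---|---|---|
| Grassmannians | $O(n),\ U(n),\ Sp(n)$ | $Y^*$ |
| $U(n)/O(n)$ | $U(n)$ | $Y^T$ |
| $O(2n)/U(n),\ U(2n)/Sp(n)$ | $O(2n),\ U(2n)$ | $-Y^T$ |
| $Sp(n)/U(n)$ | $Sp(n)$ | $-Y^*$ |

**Corollary 3.1.** *These embeddings in $E_\tau$ are symmetric, so Theorem 2.1 applies to them. The gradient flow of the height function with vector $B\in E_\tau$ is given by Proposition 3.1.*

**Proof.** Let $X\in G\cap E_\tau$. By (1.1), $S_X$ commutes with $\tau$. It therefore preserves $E_\tau$, the set $G\cap E_\tau$, and the component of $X$. On $E_\tau$ it is the reflection that reverses $T_XG\cap E_\tau=T_X(G\cap E_\tau)$. So the embedding is symmetric.

If $B\in E_\tau$, then $\tau$ preserves $h$ and hence its gradient on $G$. This gradient is therefore tangent to $G\cap E_\tau$, where it coincides with the gradient of the restriction. ▷

**Remark 3.** A Lie-theoretic description of the gradient flow for all symmetric embeddings, including the exceptional ones, was given by Eschenburg and Mare [EM].

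## References

[A] M. Amann, *Maximal antipodal sets and the topology of generalised symmetric spaces*, arXiv:2101.01587.

[BL] E. Bao, T. Lawson, *Morse homology and equivariance*, arXiv:2409.04694.

[BS] R. Bott, H. Samelson, *Applications of the theory of Morse to symmetric spaces*, Amer. J. Math. **80** (1958), 964–1029.

[CN] B.-Y. Chen, T. Nagano, *A Riemannian geometric invariant and its applications to a problem of Borel and Serre*, Trans. Amer. Math. Soc. **308** (1988), 273–297.

[Du] J. J. Duistermaat, *Convexity and tightness for restrictions of Hamiltonian functions to fixed point sets of an antisymplectic involution*, Trans. Amer. Math. Soc. **275** (1983), 417–429.

[DV] I. A. Dynnikov, A. P. Veselov, *Integrable gradient flows and Morse theory*, arXiv:dg-ga/9506004.

[EM] J.-H. Eschenburg, A.-L. Mare, *Steepest descent on real flag manifolds*, arXiv:math/0208018.

[F1] D. Ferus, *Symmetric submanifolds of Euclidean space*, Math. Ann. **247** (1980), 81–93.

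[F2] D. Ferus, *The tightness of extrinsic symmetric submanifolds*, Math. Z. **181** (1982), 563–565.

[Fl] E. E. Floyd, *On periodic maps and the Euler characteristics of associated spaces*, Trans. Amer. Math. Soc. **72** (1952), 138–147.

[Fr] T. Frankel, *Critical submanifolds of the classical groups and Stiefel manifolds*, in: Differential and Combinatorial Topology, Princeton Univ. Press, 1965, 37–53.

[I] S. Illman, *Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group*, Math. Ann. **233** (1978), 199–220.

[M] J. Milnor, *Morse Theory*, Princeton Univ. Press, 1963.

[T] M. Takeuchi, *Two-number of symmetric $R$-spaces*, Nagoya Math. J. **115** (1989), 43–46.

[TK] M. Takeuchi, S. Kobayashi, *Minimal imbeddings of $R$-spaces*, J. Differential Geom. **2** (1968), 203–215.

[TT] M. S. Tanaka, H. Tasaki, *Antipodal sets of symmetric $R$-spaces*, Osaka J. Math. **50** (2013), 161–169.
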